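# Timing of Chaotic Transients: Reaching Times for Strange Attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kittel, Heitzig, Webster and Kurths defined the *Regularized Reaching Time* $T_{RR}$ as the limiting delay between two trajectories that approach an attractor. They proved its existence for certain hyperbolic fixed points and gave numerical support for a limit cycle and the Rössler attractor.

We settle the existence question for attractors of $C^2$ flows carrying a hyperbolic SRB measure with one negative Lyapunov exponent. This covers all chaotic SRB measures in dimension three and needs no uniform hyperbolicity. We first determine the exact asymptotics of the distance to the attractor. It follows that the delay converges, outside a set of thresholds of logarithmic density zero, precisely when the contraction rate normal to the attractor is constant. Otherwise convergence fails for almost every pair of initial conditions. With arbitrarily many negative exponents, $T_{RR}$ fails to exist for almost every exponential weighting of the distance.

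For the Euclidean distance, the criterion is violated by the limit cycle of the swing equation and by every chaotic SRB measure of the Rössler system. On the classical Lorenz attractor, the delay oscillates between $-\infty$ and $+\infty$ in every coordinate system. There the time to reach the level $\epsilon$ has nondegenerate Gaussian fluctuations of order $\sqrt{\ln(1/\epsilon)}$.

**Keywords:** Nonlinear Dynamics, Long Transients, Strange Attractors, Isostables, Early-Warning Signals

## 1. Introduction

The time a system needs to recover from a shock matters in ecology [2], in power grids [3] and in the search for early-warning signals [4]. Kittel et al. [1] named four obstacles to measuring it: (I) divergence, (II) dependence on an arbitrary threshold, (III) discontinuities and (IV) non-invariance under changes of variables. Their remedy, $T_{RR}$, subtracts the diverging reaching times of two trajectories. They proved that the difference converges at a hyperbolic fixed point with a simple leading eigenvalue, under a condition on the norm if that eigenvalue is complex. More complicated attractors were left to numerics.

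At a fixed point, the level sets of $T_{RR}$ are the isostables of Mauroy, Mezić and Moehlis [5]. Isostables were later extended to periodic orbits [6], and Kvalheim and Revzen [7] proved global existence and uniqueness of the underlying Koopman eigenfunctions in both cases. Global linearizations are available for normally hyperbolic attracting manifolds [8], and isostable times have recently been used to order relaxations towards nodes and spirals [9]. In all of this work the attractor is a manifold. For strange attractors there are numerical studies of transient durations [10] and of finite-time Lyapunov exponents [11], but we know of no theorem on $T_{RR}$.

In this article we give a necessary and sufficient condition for convergence on such attractors, and we describe what happens when it fails. We use Pesin theory [12] and the known linearization along one-dimensional stable manifolds [13]. The main new step is to determine the shape of the *whole attractor* at the scale of its distance from the trajectory.

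Sec. 2 explains the difficulties, Sec. 3 presents the results, Sec. 4 applies them and Sec. 5 discusses them. Appendices A and B contain the calculations for the examples. Appendix C gives the precise statements and proofs.

## 2. The problems of reaching times for chaotic attractors

Let $\dot x=f(x)$ have flow $\varphi_t$ and a compact attractor $\mathcal A$, and write $x_t=\varphi_t(x)$. Let $\operatorname{dist}(x)$ be the distance to $\mathcal A$, measured in any norm, with any positive weight, or in any smooth coordinates. As in [1], the *Area under Distance Curve* is
$$D(x)=\int_0^\infty \operatorname{dist}(x_t)\,dt .$$
Let $\tau_x(\ell)$ be the time at which $D(x_t)=\epsilon=e^{-\ell}$. The delay with respect to a reference point $x'$ is
$$\Delta_{x,x'}(\ell)=\tau_x(\ell)-\tau_{x'}(\ell),\qquad T_{RR}(x;x')=\lim_{\ell\to\infty}\Delta_{x,x'}(\ell).$$

The argument for fixed points does not carry over, for three reasons. Two typical trajectories follow different orbits on $\mathcal A$, so they experience different contraction. The nearest point of a fractal attractor can jump from one sheet to another. Finally, stable and unstable directions may come arbitrarily close to tangency.

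Because of the last effect, we also consider a weaker notion of limit. A function of $t$ or $\ell$ *converges in density* to $c$ if, for every $\delta>0$, it differs from $c$ by more than $\delta$ only on a set of density zero.

## 3. Two complementary results

Let $\mu$ be an ergodic Sinai–Ruelle–Bowen (SRB) measure on $\mathcal A$ whose Lyapunov exponents are positive, except for the zero exponent of the flow direction and one exponent $\chi<0$. A typical initial condition $x$ is one that lies on the stable manifold of a $\mu$-typical point $y$.

Let $E^{cu}$ be the hyperplane spanned by the flow and the unstable directions, and let $J_t(y)$ be the linearized contraction normal to it. For the Euclidean distance and a unit normal $\mathbf n$ of $E^{cu}$,
$$\ln J_t(y)=\int_0^t\gamma(y_s)\,ds,\qquad \gamma=\mathbf n^{T}Df\,\mathbf n. \tag{1}$$

**(i) Existence criterion.** There is an amplitude $\rho(x,y)>0$ such that, in density,
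$$\frac{\operatorname{dist}(x_t)}{J_t(y)}\to\rho(x,y),\qquad \frac{D(x_t)}{\int_t^\infty J_s(y)\,ds}\to\rho(x,y) \tag{2}$$
(Theorem 1). If
$$J_t(y)=e^{\chi t}\quad\text{for all } t \text{ and } \mu\text{-almost all } y, \tag{3}$$
then $\Delta_{x,x'}$ converges in density to $|\chi|^{-1}\ln(\rho/\rho')$, where $\rho,\rho'$ are the two amplitudes. If (3) fails, then for almost every pair the delay has no finite limit, even in density (Theorem 2).

For two points on the same stable manifold, (2) shows that $D(x_t)/D(x'_t)$ converges in density whether or not (3) holds. The limit is independent of the distance and of the coordinates. Thus isostable amplitudes survive on chaotic attractors as ratios between points with the same asymptotic phase.

**(ii) Fluctuation law.** One always has $\tau_x(\ell)/\ell\to1/|\chi|$. Unless $\ln J_t-\chi t$ is bounded in probability, two typical trajectories overtake each other by arbitrarily long times. If $\ln J_t$ obeys a central limit theorem with variance $\sigma^2$, then for absolutely continuous ensembles of initial conditions
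$$\frac{\tau_x(\ell)-\ell/|\chi|}{\sqrt\ell}\ \Longrightarrow\ \mathcal N\!\left(0,\frac{\sigma^2}{|\chi|^3}\right) \tag{4}$$
(Theorem 3). Both $\chi$ and $\sigma$ are independent of the distance and of the coordinates. On a transitive uniformly hyperbolic attractor the required limit theorem is Ratner's [14], and $\sigma>0$ unless all periodic orbits have the same negative exponent [15].

With several negative exponents we prove a generic statement. After multiplying the distance by $e^{\theta\cdot x}$, for almost any vector $\theta$, the limit $T_{RR}$ fails to exist for almost every pair (Theorem 4).

## 4. Examples

### 4.1. Generator in a power grid

The swing equation $\dot\phi=\omega$, $\dot\omega=2P-\alpha\omega-2K\sin\phi$ has, for the parameters of [1], a limit cycle with $\omega>0$. Our proofs apply unchanged on the flat cylinder, with no unstable direction. Liouville's formula gives
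$$J_t(y)=e^{-\alpha t}\,|f(y)|/|f(y_t)|,$$
so (3) requires $|f|$ to be constant on the cycle. At the extrema of $\omega$ we have $|f|=\omega$. Hence $\omega$ would be constant, and then so would $\sin\phi$, which is impossible.

The Euclidean $T_{RR}$ therefore fails to exist for almost every pair. If the distance is weighted by $|f|$, then (3) holds and $T_{RR}$ exists.

### 4.2. Chaotic Rössler oscillator

Consider
$$\dot X=-Y-Z,\qquad \dot Y=X+aY,\qquad \dot Z=b+Z(X-c)$$
with $a,b,c>0$ and $c^2>4ab$. This includes $(a,b,c)=(0.2,\,0.2,\,5.7)$.

*For every ergodic SRB measure of positive entropy, the Euclidean delay has no finite limit for almost every pair of initial conditions in its Pesin basin outside $\mathcal A$.*

The Pesin basin is defined in Appendix C. The proof in Appendix A needs no information on the position of the attractor. For a polynomial field, (3) imposes an algebraic condition at every equilibrium, and the Rössler equilibria violate it. On the existence of SRB measures in this family see [16]. We do not claim their existence at any particular parameter.

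### 4.3. Lorenz attractor

The system
$$\dot X=10(Y-X),\qquad \dot Y=28X-Y-XZ,\qquad \dot Z=XY-\tfrac83Z$$
is known to have an attractor with an SRB measure [17, 18], so here the result is unconditional.

*For every admissible distance and Lebesgue-almost every pair in the basin,*
$$\limsup_{\ell\to\infty}\Delta_{x,x'}(\ell)=+\infty,\qquad \liminf_{\ell\to\infty}\Delta_{x,x'}(\ell)=-\infty .$$
*Moreover, (4) holds with $\sigma>0$.*

The proof is in Appendix B.

## 5. Discussion and outlook

Subtracting a reference trajectory removes the leading divergence $\ell/|\chi|$ of the reaching time. When (4) holds with $\sigma>0$, a second divergence of order $\sqrt\ell$ remains.

This affects the standard deviation of $T_{RR}$, which serves as an early-warning signal in [1]. By (4) and Fatou's lemma, the standard deviation of the reaching time grows at least like $\sigma|\chi|^{-3/2}\sqrt{\ln(1/\epsilon)}$. Values computed at a finite threshold can still be informative, but they then depend on that threshold. The coefficient $\sigma|\chi|^{-3/2}$ is free of both threshold and coordinates.

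Two questions remain open:

(1) Is there a sharp criterion like (3) when several exponents are negative?

(2) Is the delay unbounded for the Rössler system? We prove only that it does not converge.

## Appendix A. Calculations for the Rössler system

**Proposition A.** *Let $f$ be polynomial on $\mathbb R^3$, and let $\mu$ be an ergodic SRB measure of positive entropy that satisfies (3) for the Euclidean distance. Then at every equilibrium $x^*$ there are $p\in\mathbb C^3\setminus\{0\}$ and $\lambda\in\mathbb C$ with*
$$Df(x^*)^Tp=\lambda p,\qquad(\lambda-\chi)\,p^Tp=0 .$$

*Proof.* First, $\mu$ gives no mass to a submanifold $\Sigma$ of dimension at most two. Since the entropy is positive, the conditional measures on stable and unstable manifolds are non-atomic [22], as are those on orbits. So almost every point of $\Sigma$ is accumulated by $\Sigma$ along each of these three curves, and its tangent space would contain three independent directions. Consequently no proper algebraic set carries $\mu$.

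Put $Q(x,p)=p^T(Df(x)-\chi)p$, and let $\mathcal L$ denote differentiation along $\dot x=f(x)$, $\dot p=-Df(x)^Tp$. The equations $\mathcal L^kQ=0$, $k\ge0$, define an algebraic set $V\subset\mathbb C^3\times\mathbb{CP}^2$. The adjoint equation transports normals of $E^{cu}$ to normals of $E^{cu}$. Thus (1) and (3) give $(y,[\mathbf n])\in V$ for almost every $y$.

The projection of $V$ to $\mathbb C^3$ is algebraic by elimination theory. It carries $\mu$, so it is all of $\mathbb C^3$. The fibre over $x^*$ is therefore a nonempty projective algebraic set, invariant under $e^{-tDf(x^*)^T}$. By Borel's fixed point theorem it contains an eigenvector $p$, and $Q(x^*,p)=0$ is the claim. ∎

The Rössler equilibria are $(az,-z,z)$, where $z$ is one of the two positive roots of $az^2-cz+b=0$. Put $m=c-az=b/z>0$.

*No eigenvector has $p^Tp=0$.* An eigenvector of $Df^T$ has $p_2\ne0$, so write $p=(u,1,v)$. Then
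$$1+zv=\lambda u,\qquad \lambda=a-u,\qquad -u=(\lambda+m)v .$$
Suppose $u^2+v^2+1=0$. Then $v\neq0$, and the first two equations give $au=v(z-v)$. The third now gives $au=W-v$, where $W=a^2+am+z>a^2$. Hence
$$v^2-(z+1)v+W=0,\qquad (W-v)^2+a^2(v^2+1)=0 .$$
These real quadratics share a root, and the second has no real root. So they are proportional:
$$2W=(1+a^2)(z+1),\qquad W^2+a^2=(1+a^2)W .$$
It follows that $W=1$, $z=(1-a^2)/(1+a^2)$ and $m=az$. This means $c^2=4ab$, which was excluded.

*The equilibria have no common negative eigenvalue.* The characteristic polynomial is
$$(\lambda+c)(\lambda^2-a\lambda+1)+z\,\big[\lambda-a-a(\lambda^2-a\lambda+1)\big].$$
For $\lambda<0$ the square bracket is negative, so the polynomial vanishes for at most one value of $z$.

By Proposition A, (3) fails. Theorem 2(ii) gives the statement of Sec. 4.2.

## Appendix B. Calculations for the Lorenz system

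We use the following published facts.

- The attractor contains the origin and has a dominated, hence Hölder, splitting $E^s\oplus E^{cu}$. It is the support of an SRB measure $\mu$, for which almost every point of the basin is generic [17, 18].
- The strong stable manifolds form a uniformly contracted $C^1$ foliation near $\mathcal A$ [20].
- Modulo stable leaves, the return map is a Lorenz map $\psi$ of $[-1,1]$. The leaf $0$ lies in the stable manifold of the origin, $\psi(0^\mp)=\pm1$ and $\psi(1)\in(0,1)$. Every open interval has an iterate containing $(0,1)$ [17, 19].
- Hölder observables have exponentially decaying correlations [20] and satisfy the central limit theorem with the Green–Kubo variance [21].

The attractor has zero volume because the divergence is negative.

### B.1. Comparison with the origin

We show that $\chi>\gamma(0)=-\frac12(11+\sqrt{1201})$, using a change of variables from Leonov's method [23]. Let $r=263/9$, and write the variational equation in the coordinates
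$$\big(\sqrt{r/10}\,\delta X,\ \ \delta Y-\delta X/6,\ \ \delta Z\big).$$
The smallest eigenvalue of its symmetric part is
$$-\tfrac{11}2-\tfrac12\sqrt{1201+\tfrac{10}{r}\,U},\qquad U=Z^2-4rZ+(Y+X/6)^2 .$$
The $\mu$-average of this eigenvalue is a lower bound for $\chi$.

Averaging the time derivatives of $X^2$, $Z$ and $Y^2+Z^2$ gives
$$\langle XY\rangle=\langle X^2\rangle=\tfrac83\langle Z\rangle,\qquad \langle Y^2+Z^2\rangle\le28\langle X^2\rangle .$$
Thus $\langle U\rangle\le\big(28+\frac{13}{36}-\frac{263}6\big)\langle X^2\rangle<0$, and Jensen's inequality proves the claim.

### B.2. Unbounded fluctuations

Extend $v=\gamma-\chi$ to a Hölder function on $\mathbb R^3$. By B.1, $v(0)<0$.

The conditional measures of $\mu$ on centre-unstable surfaces are equivalent to area [22]. Let $O_0$ be the open set filled by the local stable manifolds through a small typical piece of such a surface. Up to a null set, $O_0$ lies in the Pesin basin. Almost every orbit in the basin enters $O_0$, so the Pesin basin has full volume in the basin.

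Suppose that $\ln J_t-\chi t$ is tight. By Schmidt's theorem [24], tight ergodic sums are coboundaries, so $\int_0^1v\circ\varphi_s\,ds=h\circ\varphi_1-h$ for a measurable $h$. For each $t$ we then have, almost everywhere,
$$\int_0^t v\circ\varphi_s\,ds=h\circ\varphi_t-h. \tag{B1}$$
Indeed, the difference of the two sides is $\varphi_1$-invariant, hence constant by mixing. This constant is measurable and additive in $t$, and it vanishes at $t=1$.

We now use Livšic's argument [15]. Take a compact set of measure greater than $1/2$ on which $h$ is continuous. Any two generic points visit it simultaneously at arbitrarily large positive and negative integer times. So for generic $y,y'$ on one stable manifold,
$$h(y')-h(y)=-\int_0^\infty\big(v(y'_s)-v(y_s)\big)\,ds,$$
and the time-reversed formula holds on unstable manifolds. The stable formula extends $h$ to Lebesgue-almost every point of the basin and preserves (B1). Together, the two formulas and (B1) show that $h$ is essentially bounded on $O_0$.

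Let $O$ be the set of points of the basin near which $h$ is essentially bounded. It is open, nonempty, flow-invariant and a union of stable leaves. By the properties of $\psi$, it contains the leaves in $(0,1)$, and hence also the leaves $0$ and $1$.

Choose $p\in O$ on the leaf $0$, and let $q\in O$ be the point where the unstable manifold of the origin first meets the leaf $1$. There are open sets of orbits that run from near $p$ to near $q$ and spend arbitrarily long near the origin on the way. Along them the left side of (B1) tends to $-\infty$, while the right side is essentially bounded. This is a contradiction.

So $\ln J_t-\chi t$ is not tight. Exponential mixing gives $\operatorname{Var}(\ln J_t)=\sigma^2t+O(1)$, and therefore $\sigma>0$. Theorem 3 now gives the statement of Sec. 4.3.

## Appendix C. Precise definitions and theorems

Let $f\in C^2(\mathbb R^d,\mathbb R^d)$, and let $\mathcal A$ be compact, invariant and asymptotically stable. Only a neighbourhood of $\mathcal A$ matters, so we may assume that $L=\sup\|Df\|$ and $\sup\|D^2f\|$ are finite.

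A distance is *admissible* if it is continuous, positive off $\mathcal A$, and
$$\operatorname{dist}(x)=(1+o(1))\min_{z\in\mathcal A}\|x-z\|_x\qquad(x\to\mathcal A)$$
for a continuous family of norms $\|\cdot\|_x$. This class is closed under positive continuous weights and $C^1$ changes of variables.

We have $x_s-z_s=x-z+O(|s||x-z|)$ for $|s|\le1$, and $\mathcal A$ is invariant. Hence for $x\notin\mathcal A$ in the basin,
$$t\mapsto\ln\operatorname{dist}(x_t)\ \text{ is uniformly continuous on }[0,\infty). \tag{C1}$$

Let $\mu$ be an ergodic invariant probability measure on $\mathcal A$. Let $W^s(y)$ be the set of $x$ for which $|x_t-y_t|\to0$ exponentially. The *Pesin basin* $\mathcal B_\mu$ is the largest Borel set, modulo volume zero, with the following property: whenever $\mu(G)=1$, almost every point of $\mathcal B_\mu$ lies on $W^s(y)$ for some $y\in G$. It has positive volume for every hyperbolic SRB measure [25]. Put $\mathcal B=\mathcal B_\mu\setminus\mathcal A$.

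Suppose a Borel property holds on $(W^s(y)\setminus\mathcal A)\times(W^s(y')\setminus\mathcal A)$ for $\mu\times\mu$-almost every $(y,y')$. By the definition and Fubini's theorem, it then holds for almost every pair in $\mathcal B\times\mathcal B$. We use this without comment.

**Standing assumption (except in Theorem 4).** The Oseledets splitting is $E^s\oplus\mathbb Rf\oplus E^u$. The line $E^s$ has exponent $\chi<0$, and all exponents on $E^u$ are positive. The conditional measures of $\mu$ on unstable manifolds are absolutely continuous. We allow $E^u=0$.

In $\mathbb R^3$ this holds for every ergodic SRB measure of positive entropy, by Ruelle's inequality in both time directions.

Write $E^{cu}=\mathbb Rf\oplus E^u$, $M_t=D\varphi_t(y)$ and $\lambda_t=\lambda_t(y)=\|M_t|_{E^s_y}\|$. For $0\neq e\in E^s_y$ define
$$\|v\|^\perp_y=\min_{\omega\in E^{cu}_y}\|v+\omega\|_y,\qquad J_t(y)=\frac{\|M_te\|^\perp_{y_t}}{\|e\|^\perp_y},\qquad S_t=\ln J_t .$$
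Then $S_t$ is an additive cocycle with $|S_t|\le C(1+|t|)$. A change of admissible distance changes $S_t$ by a bounded amount.

A *block* is a measurable set $P$ of Oseledets-regular points with constants $C,\beta>0$ such that, for all $y\in P$ and $t\ge0$:

- $1/|f(y)|$ and the norms of the projections of the splitting are at most $C$;
- $\lambda_t\le Ce^{-\beta t}$, $\lambda_{-t}\ge1/C$ and $\|M_{-t}|_{E^{cu}}\|\le Ce^{-\beta t}\lambda_{-t}$;
- the unstable disc of radius $1/C$ about $y$ is a graph over $E^u_y$ of $C^{1+\beta}$ norm at most $C$, on which $\varphi_{-t}$ is $C$-Lipschitz along the leaf and has a Jacobian varying by at most a factor $C$.

Pesin sets are blocks, so there are blocks of measure arbitrarily close to one [12]. A block flowed for a bounded range of times is again a block. If $\mathcal A$ is uniformly hyperbolic, all regular points together form a block.

### C.1. Statements

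**Theorem 1.** *Let $P$ be a block. For $\mu$-almost every $y$ there is an injective map $\zeta_y:W^s(y)\to E^s_y$ with*
$$x_t-y_t=M_t\zeta_y(x)+o(\lambda_t).$$
*The set $\mathcal C_y=\zeta_y(\mathcal A\cap W^s(y))$ is closed. For every $x\in W^s(y)\setminus\mathcal A$, both limits in (2) hold as $t\to\infty$ through the times with $y_t\in P$, where*
$$\rho(x,y)=\min_{\zeta\in\mathcal C_y}\|\zeta_y(x)-\zeta\|_y^\perp>0 .$$
*In particular, they hold in density.*

**Theorem 2.** *(i) If (3) holds, then $\rho$ depends on $x$ only, and $T=|\chi|^{-1}\ln\rho$ satisfies $T(x_t)=T(x)-t$. For almost every pair in $\mathcal B\times\mathcal B$, $\Delta_{x,x'}\to T(x)-T(x')$ in density. The limit is an ordinary one if $\mathcal A$ is uniformly hyperbolic.*

*(ii) If (3) fails, then for almost every pair in $\mathcal B\times\mathcal B$, $\Delta_{x,x'}$ has no finite limit in density.*

**Theorem 3.** *For almost every $x\in\mathcal B$, $\tau_x(\ell)/\ell\to1/|\chi|$. Moreover:*

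*(i) If $(S_t-\chi t)_{t\ge0}$ is not tight under $\mu$, then $\limsup\Delta_{x,x'}=+\infty$ and $\liminf\Delta_{x,x'}=-\infty$ for almost every pair in $\mathcal B\times\mathcal B$.*

*(ii) If $(S_t-\chi t)/\sqrt t\Rightarrow\mathcal N(0,\sigma^2)$ under $\mu$, then (4) holds under every absolutely continuous probability measure $\nu$ on $\mathcal B$.*

**Theorem 4.** *Let $\mu$ be any ergodic measure on $\mathcal A$ that is not carried by a single orbit. For almost every $\theta\in\mathbb R^d$, the delay formed with the distance $e^{\theta\cdot x}\operatorname{dist}(x)$ has no finite limit for almost every pair in $\mathcal B\times\mathcal B$.*

### C.2. The attractor at the scale of the transient

Put $\kappa=|\chi|/(4L)\le\frac14$ and $\eta=\kappa|\chi|/12$. Pesin theory [12] provides an invariant set of full measure and a measurable $H\ge1$ on it with $H(y_t)\le e^{\eta|t|}H(y)$. The function $H$ bounds the projections $\pi^s,\pi^{cu}$, and for $t\ge0$
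$$H^{-1}e^{(\chi-\eta)t}\le\lambda_t\le He^{(\chi+\eta)t},\quad \|M_{-t}|_{E^{cu}}\|\le He^{\eta t},\quad \|M_{-t}\|\le H\lambda_{-t}.$$
Both $t^{-1}\ln\lambda_t$ and $S_t/t$ tend to $\chi$, and $|x_t-y_t|=O(e^{(\chi+\eta)t})$ for $x\in W^s(y)$. The last displayed bound, applied at $y_j$, gives
$$\|M_kM_j^{-1}\|\le H(y)\,e^{\eta j}\lambda_k/\lambda_j\qquad(0\le k\le j). \tag{C2}$$

Below, $j,k,m,n$ are integers and $\hat n=n+\lceil\kappa n\rceil$. The *defects* of a sequence of vectors $\delta_k$ along the orbit of $y$ are $q_k=\delta_{k+1}-D\varphi_1(y_k)\delta_k$.

Suppose $|y'_k-y_k|=O(e^{(\chi+\eta)n})$ for $0\le k\le n$. By Gronwall's inequality this distance is $O(e^{(3\chi/4+\eta)n})$ up to time $\hat n$. Hence
$$|y'_k-y_k|=O(e^{\chi k/2})\qquad(0\le k\le \hat n). \tag{C3}$$

**Lemma 1.** *Suppose $H(y)\le N$, $|\delta_k|\le Ne^{(\chi+\eta)k}$ for $k\le\hat n$, and $|q_k|\le Ne^{(3\chi/2+\eta)k}$ for $k<\hat n$. Put $v=\delta_0+\sum_{j<\hat n}M_{j+1}^{-1}q_j$. Then the $j$-th summand is $O(e^{-6\eta j})$, and*
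$$\delta_n=M_n\pi^sv+O(\lambda_ne^{-6\eta n}),$$
*with constants that are uniform for fixed $N$.*

*Proof.* For $k\le j+1$, (C2) gives
$$|M_kM_{j+1}^{-1}q_j|\le C\lambda_ke^{(\chi/2+3\eta)j}\le C\lambda_ke^{-6\eta j}.$$
This bounds the summands and shows that $\delta_n=M_nv+O(\lambda_ne^{-6\eta n})$. Since $M_{\hat n}v=\delta_{\hat n}$,
$$|M_n\pi^{cu}v|=|M_nM_{\hat n}^{-1}\pi^{cu}\delta_{\hat n}|\le Ce^{(\chi+4\eta)\hat n}\le C\lambda_ne^{(\kappa\chi+6\eta)n}=C\lambda_ne^{-6\eta n}.\qquad∎$$

The next lemma is a form of the linearization in [13]. We prove it in the form needed here.

**Lemma 2.** *There is an injective $\zeta_y:W^s(y)\to E^s_y$ with $x_n-y_n=M_n\zeta_y(x)+O(\lambda_ne^{-6\eta n})$.*

*Proof.* The sequence $\delta_k=x_k-y_k$ has defects $O(|\delta_k|^2)$. Lemma 1 gives the expansion, with $\zeta_y(x)=\pi^s\big(\delta_0+\sum_{j\ge0}M_{j+1}^{-1}q_j\big)$.

Suppose $\zeta_y(x)=\zeta_y(\tilde x)$, and put $w_k=x_k-\tilde x_k$. Then $M_k^{-1}w_k\to0$ by (C2), and the defects of $w_k$ are $O(e^{(\chi+\eta)k}|w_k|)$. Summing them from $k$ to infinity gives
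$$\frac{|w_k|}{\lambda_k}\le C\sum_{j\ge k}e^{(\chi+2\eta)j}\,\frac{|w_j|}{\lambda_j}.$$
For large $k$, the finite number $\sup_{j\ge k}|w_j|/\lambda_j$ is therefore at most half of itself. So $x=\tilde x$. ∎

We now show that no other sheet of the attractor appears at the scale $\lambda_n$.

**Lemma 3.** *Let $n\to\infty$ along a sequence with $y_n\in P$. Suppose $\mathcal A$ contains points*
$$a^n=y_n+M_n\zeta^n+\omega^n,$$
*where $\zeta^n\to\zeta$ in $E^s_y$, $\omega^n\in E^{cu}_{y_n}$ and $|\omega^n|=O(\lambda_n)$. Then $\zeta\in\mathcal C_y$.*

*Proof.* Put $\delta_k=\varphi_{k-n}(a^n)-y_k$ and $r_k=|\delta_k|/\lambda_k$. The defects are $O(|\delta_{k+1}|^2)$. Solving backwards from time $n$, and using (C2) and the block estimates at $y_n$, we get
$$\frac{|\delta_k-M_k\zeta^n|}{\lambda_k}\le Ce^{-\beta(n-k)}+C\sum_{j=k+1}^ne^{\eta j}\lambda_jr_j^2. \tag{C4}$$
Thus $r_k\le C_1\big(1+\sum_{j=k+1}^ne^{\eta j}\lambda_jr_j^2\big)$, with $C_1$ independent of $n$. Choose $k_0$ such that $4C_1^2\sum_{j>k_0}e^{\eta j}\lambda_j\le1$. Downward induction gives $r_k\le2C_1$ for $k_0\le k\le n$.

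Let $z\in\mathcal A$ be an accumulation point of $\varphi_{-n}(a^n)$. Passing to the limit in (C4) for each fixed $k\ge k_0$ gives $z_k-y_k=M_k\zeta+o(\lambda_k)$. Hence $z\in W^s(y)$ and $\zeta_y(z)=\zeta$. ∎

For the converse we need a density theorem adapted to the dynamics. Let $B^u$ denote open balls in unstable manifolds.

**Lemma 4.** *Let $K$ be compact and $R,\delta>0$. For $\mu$-almost every $y\in K$, only finitely many $n$ have the following property: $y_n\in P$, and $B^u(y_n,R\lambda_n)$ contains a ball of radius $\delta\lambda_n$ that misses $\varphi_nK$.*

*Proof.* Call such $n$ bad for $y$. Let $E$ be the set of $y\in K$ with $H(y)\le N$ and infinitely many bad $n$. By the SRB property, it suffices to show that $E$ has zero leaf volume in every compact part $W_0$ of an unstable manifold $W$.

For $y\in E\cap W_0$ and bad $n\ge n_0$, put
$$V(y,n)=\varphi_{-n}B^u\big(y_n,R\lambda_n(y)\big).$$
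Suppose $V(y,n)$ meets $V(\tilde y,m)$ and $n\ge m$. The block estimates give $|y_k-\tilde y_k|=O(e^{(\chi+\eta)m})$ for $k\le m$. Let $e\in E^s_y$ be a unit vector. By (C3), Lemma 1 applies along the orbit of $\tilde y$ to $\delta_k=D\varphi_k(y)e$, and it yields $\lambda_m(y)\le C\lambda_m(\tilde y)$. Also $\lambda_n(y)\le C\lambda_m(y)$, since $y_n\in P$. Hence, for a constant $R^*$,
$$V(y,n)\subset V^*(\tilde y,m):=\varphi_{-m}B^u\big(\tilde y_m,R^*\lambda_m(\tilde y)\big).$$

As in Vitali's covering lemma, select a maximal disjoint family of the sets $V$ in order of increasing $n$. Their enlargements $V^*$ cover $E\cap W_0$. Badness and the Jacobian bound give $\operatorname{vol}V^*\le C\operatorname{vol}(V\setminus K)$.

So $\operatorname{vol}(E\cap W_0)$ is at most $C$ times the volume of the points of $W\setminus K$ within leaf distance $Ce^{(\chi+\eta)n_0}$ of $K\cap W_0$. Since $K\cap W_0$ is compact, this volume tends to zero as $n_0\to\infty$. ∎

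**Lemma 5.** *For almost every $y$ the following holds. Let $\zeta\in\mathcal C_y$, let $n\to\infty$ with $y_n\in P$, and let $\omega^n\in E^{cu}_{y_n}$ satisfy $|\omega^n|=O(\lambda_n)$. Then $\mathcal A$ contains points*
$$y_n+M_n\zeta+\omega^n+o(\lambda_n).$$

*Proof.* For an integer $N$ and a closed rational ball $U$, define the compact set
$$K(N,U)=\{y':\ \text{some } z'\in\mathcal A\cap U\text{ has }|z'_k-y'_k|\le Ne^{(\chi+\eta)k}\text{ for all }k\ge0\}.$$
Take $y$ satisfying Lemma 4 for each of these countably many sets that contains it, and for all rational $R,\delta$.

Write $\zeta=\zeta_y(z)$ with $z\in\mathcal A$. Write $\omega^n=\omega^u+sf(y_n)$, where $\omega^u\in E^u_{y_n}$ and $|\omega^u|,|s|=O(\lambda_n)$. There is an $N$ such that $y\in K(N,U)$ whenever $z\in U$. Let $U$ and $\delta$ shrink sufficiently slowly with $n$. Lemma 4 then provides points $y'$ and $z'\in\mathcal A$, depending on $n$, such that $y'_n$ lies in the unstable disc of $y_n$ and
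$$y'_n=y_n+\omega^u+o(\lambda_n),\qquad z'\to z,\qquad |z'_k-y'_k|\le Ne^{(\chi+\eta)k}.$$

We have $|y'_k-y_k|=O(\lambda_n)$ for $k\le n$, so (C3) holds. Along the orbit of $y$, the defects of $\delta'_k=z'_k-y'_k$ are $O\big((|\delta'_k|+|y'_k-y_k|)\,|\delta'_k|\big)$. Thus Lemma 1 applies.

For fixed $k$, $\delta'_k\to z_k-y_k$. By dominated convergence, the vector $\pi^sv$ in Lemma 1 tends to $\zeta$. Therefore $z'_n=y_n+\omega^u+M_n\zeta+o(\lambda_n)$, and $\varphi_s(z'_n)$ is the required point. ∎

**Proof of Theorem 1.** Lemma 2 supplies $\zeta_y$. Its expansion extends to real times, because on the scale $\lambda_n$ the flow over a bounded time is linear up to $O(\lambda_n^2)$. For the same reason Lemmas 3 and 5 hold for real $t$: apply them to $n=\lfloor t\rfloor$ and the block $\varphi_{[-1,0]}P$.

Suppose $\zeta_y(z^i)\to\zeta$ with $z^i\in\mathcal A$. Apply Lemma 3 to the points $z^i_{t_i}$, where $t_i$ are sufficiently late visits of $y$ to a block of positive measure. This gives $\zeta\in\mathcal C_y$. So $\mathcal C_y$ is closed, and $\rho>0$ by injectivity.

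Now let $y_t\in P$, so that $J_t$ is comparable to $\lambda_t$. Choose $\zeta\in\mathcal C_y$ attaining $\rho$, and $\omega\in E^{cu}_{y_t}$ with
$$\|M_t(\zeta-\zeta_y(x))+\omega\|_{y_t}=\rho J_t .$$
Then $|\omega|=O(\lambda_t)$, and Lemma 5 gives $\operatorname{dist}(x_t)\le\rho J_t+o(\lambda_t)$.

Conversely, a point of $\mathcal A$ nearest to $x_t$ lies within $O(\lambda_t)$ of $y_t$. It therefore has the form $y_t+M_t\zeta^t+\omega^t$, with $\zeta^t$ bounded and $|\omega^t|=O(\lambda_t)$. By Lemma 3, all accumulation points of $\zeta^t$ lie in $\mathcal C_y$. Hence
$$\operatorname{dist}(x_t)\ge J_t\,\|\zeta^t-\zeta_y(x)\|_y^\perp-o(\lambda_t)\ge\rho J_t-o(\lambda_t).$$
This proves the first limit in (2).

Applying that limit to the blocks $\varphi_{[0,m]}P$ gives $\big(\operatorname{dist}(x_{t+s})-\rho J_{t+s}\big)/\lambda_t\to0$ for each $s\ge0$. This expression is $O(\lambda_{t+s}/\lambda_t)=O(e^{-\beta s})$, and $\int_t^\infty J_s\,ds$ is comparable to $\lambda_t$. Dominated convergence gives the second limit. Convergence in density follows from Birkhoff's theorem, applied to blocks whose measures tend to one. ∎

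### C.3. Regularized Reaching Time

Put $g_x(t)=-\ln D(x_t)$. This increasing function has inverse $\tau_x$. It is Lipschitz, because its derivative $\operatorname{dist}/D$ is bounded by (C1).

At late times with $y_t\in P$, Theorem 1 gives
$$g_x(t)=-S_t(y)+O(1),\qquad \dot g_x(t)\ge c>0. \tag{C5}$$
If $\mu(P)>0$, these times have positive density, so monotonicity gives $g_x(t)/t\to|\chi|$. This proves the first assertion of Theorem 3.

The Lipschitz bound now shows that $g_x$ maps sets of density zero to sets of density zero. So does $\tau_x$, by (C5) for blocks of measure close to one.

**Proof of Theorem 2.** (i) Under (3), $\rho$ is the limit in density of $e^{-\chi t}\operatorname{dist}(x_t)$. So it depends on $x$ only, and $\rho(x_t)=e^{\chi t}\rho(x)$. By Theorem 1, $g_x(t)-|\chi|t\to-\ln(\rho/|\chi|)$ in density. Substituting $t=\tau_x(\ell)$ gives
$$\tau_x(\ell)-\ell/|\chi|\to|\chi|^{-1}\ln(\rho/|\chi|)$$
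in density, and the claim follows by subtraction. In the uniformly hyperbolic case all times are block times.

(ii) Put $I_t(y)=\int_t^\infty J_s(y)\,ds$, and define $\Gamma_y\in C(\mathbb R)$ by
$$\Gamma_y(s)=-\frac d{ds}\ln I_s(y)=\frac1{I_0(y_s)}.$$
If $\Gamma_y$ is constant, then $J_s(y)=e^{\chi s}$. Since (3) fails, ergodicity shows that $\Gamma_y$ is nonconstant for almost every $y$.

Give $C(\mathbb R)$ the topology of locally uniform convergence. By Birkhoff's theorem for a countable base, almost every $(y,y')$ has the following property: $(\Gamma_{y_t},\Gamma_{y'_t})$ returns with positive density to every neighbourhood of $(\Gamma_y,\Gamma_{y'})$.

Fix such a pair, and let $x\in W^s(y)\setminus\mathcal A$ and $x'\in W^s(y')\setminus\mathcal A$. Suppose $\Delta_{x,x'}\to T$ in density. Substituting $\ell=g_{x'}(t)$ and using the Lipschitz bound gives $g_x(t+T)-g_{x'}(t)\to0$ in density. By Theorem 1,
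$$\frac{\rho(x,y)\,I_{t+T}(y)}{\rho(x',y')\,I_t(y')}\to1\quad\text{in density}. \tag{C6}$$
Comparing (C6) at the times $t$ and $t+s$, we find for each fixed $s$ that
$$\int_0^s\big(\Gamma_{y_t}(T+r)-\Gamma_{y'_t}(r)\big)\,dr\to0\quad\text{in density}.$$
By the return property, this integral vanishes at $t=0$. Hence $\Gamma_y(T+\cdot)=\Gamma_{y'}$. As $\Gamma_y$ is continuous and nonconstant, only countably many $T$ satisfy this identity.

For each such $T$, the quotient in (C6) is constant in $t$. Therefore
$$\rho(x',y')=\rho(x,y)\,I_T(y)/I_0(y').$$
The distance to a closed subset of a line takes each positive value at only countably many points, and $\zeta_{y'}$ is injective. So, for fixed $x$, the Borel set of those $x'$ for which the delay converges in density meets $W^s(y')$ in a countable set, for $\mu$-almost every $y'$.

Volume has absolutely continuous conditional measures on the local stable manifolds through a Pesin set [12, 25]. Countably many flow images of such families cover $\mathcal B$ up to a null set. The set of these $x'$ is therefore null, and Fubini's theorem completes the proof. ∎

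**Proof of Theorem 3.** (i) Put $\Phi=\varphi_1\times\varphi_1$ and $Q_n(y,y')=S_n(y)-S_n(y')$. Let $P=\varphi_{[-1,0]}P_0$, where $P_0$ is a block with $\mu(P_0)>1/2$. Then almost every $\Phi$-orbit visits $P\times P$ infinitely often. Define
$$F(y,y')=\sup\{Q_n(y,y'):\ n\ge0,\ \Phi^n(y,y')\in P\times P\}.$$
If $\limsup\Delta_{x,x'}<\infty$, then $g_{x'}-g_x$ is bounded above, and (C5) gives $F(y,y')<\infty$. It therefore suffices to show that the $\Phi$-invariant set $\Omega=\{F<\infty\}$ is null. The lower limit follows by exchanging $x$ and $x'$.

Suppose $\Omega$ has positive measure. On $\Omega$, the function $G=F-F\circ\Phi-Q_1$ is nonnegative, and its Birkhoff sums are $F-F\circ\Phi^n-Q_n$. We have $Q_n/n\to0$, and $F\circ\Phi^n$ returns to a bounded set infinitely often. Birkhoff's theorem forces $G=0$. Thus $Q_n=F-F\circ\Phi^n$ is tight on $\Omega$.

Replacing $y$ by $y_r$ changes $Q_n$ by at most $C(1+|r|)$. By ergodicity, the sets $(\varphi_r\times\varphi_{r'})\Omega$ with rational $r,r'$ cover almost all pairs. Hence $Q_n$ is tight under $\mu\times\mu$. By the symmetrization inequality, $S_n-c_n$ is tight, where $c_n$ is a median of $S_n$.

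The cocycle identity and the invariance of $\mu$ now show that $c_{n+m}-c_n-c_m$ is bounded. Therefore $c_n-n\lim_k(c_k/k)=c_n-\chi n$ is bounded. This makes $S_t-\chi t$ tight, contrary to the assumption.

(ii) We first construct a random pair $(x,y)$ such that $x\in W^s(y)$, $x$ has law $\nu$, and the law of $y$ is absolutely continuous with respect to $\mu$.

Kellerer's theorem [26] says that a Borel set which is null for all couplings of two probability measures on Polish spaces lies in a union of two cylinders over null sets. By the definition of $\mathcal B_\mu$, the set $\{(x,y):x\in W^s(y)\}$ has no such cover, whichever normalized restriction of $\nu$ is paired with $\mu$. So some coupling of these two measures charges it. By exhaustion, it carries a finite measure whose first marginal is equivalent to $\nu$ and whose second is absolutely continuous with respect to $\mu$. Reweighting by a function of $x$ gives the desired pair.

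Eagleson's theorem [27] says that the central limit theorem for an ergodic flow persists under absolutely continuous changes of the initial law. So it holds for $S_t(y)$. The probability that $y_t\notin P$ is small, uniformly in $t$, when $\mu(P)$ is close to one. Hence (C5) gives $(g_x(t)+S_t(y))/\sqrt t\to0$ in probability, and
$$\big(g_x(t)-|\chi|t\big)/\sqrt t\Rightarrow\mathcal N(0,\sigma^2).$$
Finally, $\tau_x(\ell)\le t$ is equivalent to $g_x(t)\ge\ell$. For $t=\ell/|\chi|+u\sqrt\ell$ we have $(\ell-|\chi|t)/\sqrt t\to-|\chi|^{3/2}u$. This proves (4). ∎

**Proof of Theorem 4.** For almost every $(y,y')$, the pair is recurrent, the two points lie on different orbits, and both trajectories have the same mean position. Fix such a pair, and points $x\in W^s(y)\setminus\mathcal A$ and $x'\in W^s(y')\setminus\mathcal A$. Let $\Theta$ be the set of $\theta$ for which the delay has a finite limit $T_\theta$. By Fubini's theorem, it suffices to show that $\Theta$ lies in a hyperplane.

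Let $\theta\in\Theta$ and $T=T_\theta$, and mark the weighted quantities with $\theta$. For $\delta>0$ and large $t$,
$$D_\theta(x_{t+T+\delta})\le D_\theta(x'_t)\le D_\theta(x_{t+T-\delta}).$$
Consequently, for $h>0$,
$$\int_t^{t+h}\operatorname{dist}_\theta(x'_s)\,ds\le\int_{t-\delta}^{t+h+\delta}\operatorname{dist}_\theta(x_{s+T})\,ds,$$
and likewise with the two trajectories exchanged. Let $t\to\infty$, then $\delta\to0$, then $h\to0$. By (C1),
$$\ln\operatorname{dist}(x_{t+T_\theta})-\ln\operatorname{dist}(x'_t)+\theta\cdot(x_{t+T_\theta}-x'_t)\to0. \tag{C7}$$

Subtract the relations (C7) for $\theta,\tilde\theta\in\Theta$ and average over $[0,t]$. The position terms cancel in the limit, and we obtain
$$(T_\theta-T_{\tilde\theta})\,t^{-1}\ln\operatorname{dist}(x_t)\to0 .$$
The distance decays exponentially, so $T_\theta$ has a single value $T$ on $\Theta$.

Now (C7) gives $(\theta-\tilde\theta)\cdot(y_{t+T}-y'_t)\to0$. By recurrence, $(\theta-\tilde\theta)\cdot(y_T-y')=0$. Since $y_T\ne y'$, the set $\Theta$ lies in a hyperplane. ∎
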